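\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[scale={0.74,0.76}]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pos}{\mathcal{P}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\GG}{\bm{\Gamma}}
\newcommand{\sm}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

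\begin{document}

\title{Exact solution of the matrix log-gamma polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the directed polymer with $d\times d$ inverse Wishart weights introduced by Arista, Bisi and O'Connell. For every $d$ and every lattice size, we express the Laplace transform of the matrix-valued partition function as an explicit contour integral of gamma functions. The proof rests on a linearisation: the polymer is a limit of a single product of independent triangular random matrices. This also represents the partition function as a sum of Gaussian rank-one matrices, weighted by a point process that does not depend on $d$ and is determinantal when the weights are complex. As applications, we find the limiting spectral distribution as $d\to\infty$ and, for complex weights and $d$ proportional to the length of the polymer, we prove a law of large numbers and a central limit theorem for the free energy.
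\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of what is known about the Kardar--Parisi--Zhang (KPZ) universality class comes from a few models whose laws can be computed exactly. A basic example is the \emph{log-gamma polymer}~\cite{Sep12}. Its partition functions are sums, over directed lattice paths, of products of independent inverse gamma weights $V^i(\ell)$, and they satisfy the linear recursion
\begin{equation}\label{eq:scalar}
Z^i(\ell)=\big[Z^{i-1}(\ell)+Z^i(\ell-1)\big]V^i(\ell)\,.
\end{equation}
The model was solved in~\cite{COSZ14} in two steps. First, the law of $Z^N(n)$ was identified as a marginal of a Whittaker measure. Next, the Plancherel theorem for Whittaker functions turned this description into a contour integral for the Laplace transform. That integral is the source of the Fredholm determinant formula and the Tracy--Widom asymptotics of~\cite{BCR13}.

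A noncommutative counterpart of this theory began with the interacting diffusions of~\cite{OC21}; see~\cite{GBL21} for motivation from physics. In discrete time, Arista, Bisi and O'Connell~\cite{ABO23} took the weights to be independent $d\times d$ inverse Wishart matrices and replaced~\eqref{eq:scalar} with
\begin{equation}\label{eq:rec}
Z^i(\ell)=\big[Z^{i-1}(\ell)+Z^i(\ell-1)\big]^{1/2}\,V^i(\ell)\,\big[Z^{i-1}(\ell)+Z^i(\ell-1)\big]^{1/2},\qquad i,\ell\geq1\,,
\end{equation}
subject to
\begin{equation}\label{eq:init}
Z^1(0)=I_d\,,\qquad Z^i(0)=0\quad(i\geq2)\,,\qquad Z^0(\ell)=0\quad(\ell\geq1)\,.
\end{equation}
We call this model the \emph{matrix log-gamma polymer}. They carried out the first of the two steps, showing that $Z^N(n)$ is a marginal of a matrix Whittaker measure. Krajenbrink and Le Doussal~\cite{KL24} later found a Lax pair for the weak-noise limit, and stationary measures were obtained by them and by Barraquand and Ouyang~\cite{BO25}.

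The second step has been missing, and~\cite{BO25} points out both the interest and the difficulty of extracting information from matrix Whittaker measures. There are two obstacles when $d\geq2$. The recursion~\eqref{eq:rec} is nonlinear. Moreover, Whittaker functions of $N$ matrix arguments have only $N$ spectral parameters, too few for a Plancherel expansion. To our knowledge, no analogue of the formula of~\cite{COSZ14} was available. In this article we obtain one for all $d$, $n$ and $N$. We treat real symmetric matrices, as in~\cite{ABO23}, and complex Hermitian matrices together.

Our starting point is a \emph{linearisation} of~\eqref{eq:rec} (Theorem~\ref{thm:lin}). We multiply a $d\times ND$ Gaussian matrix by the inverses of $n$ independent $ND\times ND$ triangular matrices, and take the $d\times d$ Gram matrix of the rows. As $D\to\infty$, this converges to $Z^N(n)$ after rescaling. The sum in~\eqref{eq:rec} arises from the near orthogonality of independent vectors in high dimension. The interacting system is thus replaced by one random walk on a large matrix group, to which classical harmonic analysis applies.

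The first main result (Theorem~\ref{thm:laplace}) is a contour integral for $\E\,\e^{-\tr[SZ^N(n)]}$, where $S$ is any positive definite matrix. The integration variables form an array with rows of lengths $N,2N,\dots,dN$, and the integrand consists of gamma functions and powers of the eigenvalues of $S$. For $d=1$ this is the formula of~\cite{COSZ14}.

The second main result (Theorems~\ref{thm:xi} and~\ref{thm:det}) describes the law itself. There is a random sequence $\xi_1\geq\xi_2\geq\dots>0$, \emph{the same for all $d$}, such that
\begin{equation}\label{eq:rep}
Z^N(n)\overset{\mathrm{law}}{=}\sum_{k\geq1}\xi_k\,g_kg_k^*\,,
\end{equation}
where the $g_k$ are independent $d$-dimensional Gaussian vectors. In the complex case, $(\xi_k)$ is a determinantal point process with an explicit kernel, and the Laplace transform is a Fredholm determinant.

Since $d$ enters~\eqref{eq:rep} only through the Gaussian vectors, the solution is well suited to large matrices. For fixed $n$ and $N$, we compute the limiting spectral distribution of $Z^N(n)$ as $d\to\infty$ (Theorem~\ref{thm:free}); its free cumulants count lattice paths. When $d$ grows proportionally to $n=N$, we find the limit shape of the eigenvalues and show that the free energy $\log\det Z^n(n)$ has an explicit limit on the scale $n^2$, with Gaussian fluctuations of order $n$ (Theorem~\ref{thm:clt}). The determinantal structure and this last theorem are proved for complex weights only. Finally, we prove the symmetry of matrix Whittaker functions in their parameters, which was anticipated in~\cite{OC21,ABO23} (Prop.~\ref{prop:sym}).

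Several ingredients have precedents. Triangular reductions of random matrix products go back at least to~\cite{New86}. Computing observables with operators in the spectral variables is the method of Macdonald processes~\cite{BC14}, applied to random matrices in~\cite{BG15,Ahn22}. The general form of~\eqref{eq:rep} is that of the ergodic decomposition of invariant infinite matrices~\cite{OV96}, and the complex case $n=N=1$ is due to~\cite{Ass19}. For $d=1$, \eqref{eq:rep} is a lattice analogue of the identity between the KPZ equation and the Airy process in~\cite{BG16}; see also~\cite{Bor18,IMS22}. The closest result is in~\cite{CC24}, where the scalar Laplace transform is written as an average over an $N$-point biorthogonal measure, not necessarily positive. Its kernel has the same integrand as ours and a different contour.

\subsubsection*{Organisation of the article.}
The linearisation is the subject of \S~\ref{sec:lin}, and the contour integral formula is derived in \S~\ref{sec:laplace}. In \S~\ref{sec:pp} we construct the point process and compute its correlations. The limit theorems are proved in \S~\ref{sec:large}. Appendix~\ref{app:sym}, on the symmetry of Whittaker functions, can be read independently.

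\subsection{Notation and preliminary notions}

\subsubsection*{Matrices}
Let $\F=\R$ or $\C$, and set $\theta:=1/2$ or $\theta:=1$, respectively. We write $\pos_M$ for the positive definite $M\times M$ matrices over $\F$, $|x|$ for the determinant, and $T_y(x):=y^{1/2}xy^{1/2}$. A function or measure on $\pos_M$ is \emph{invariant} if it is preserved under conjugation by the orthogonal or unitary group $\mathcal{O}_M$. A \emph{Gaussian} vector or matrix has independent entries with density $\pi^{-\theta}\e^{-|z|^2}$ on $\F$. For a Gaussian column vector $g$ and $S\geq0$, we have $\E[gg^*]=\theta I$ and
\begin{equation}\label{eq:gauss}
\E\,\e^{-g^*Sg}=|I+S|^{-\theta}.
\end{equation}

\subsubsection*{Wishart distributions}
A \emph{Wishart matrix of index} $\gamma>0$ has Lebesgue density on $\pos_M$ proportional to $|x|^{\gamma-1}\e^{-\tr x}$; its parameter in the sense of~\cite{ABO23} is $\gamma+(M-1)\theta$. By the Bartlett decomposition, it can be written as $U^*U$, where $U$ is upper triangular with independent entries, Gaussian above the diagonal, and $U_{jj}^2$ is gamma distributed with shape $\gamma+(M-j)\theta$. Its inverse $W=U^{-1}(U^{-1})^*$ is an \emph{inverse Wishart matrix of index} $\gamma$.

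It follows that the lower right $d\times d$ corner $V$ of $W$ is inverse Wishart with the same index. Any $d\times M$ matrix $B$, with $d\leq M$, can be written as $(BB^*)^{1/2}(0\;\,I_d)\,v$ with $v\in\mathcal{O}_M$. As $W$ is invariant, we obtain
\begin{equation}\label{eq:compress}
BWB^*\overset{\mathrm{law}}{=}T_{BB^*}(V)\,.
\end{equation}

\subsubsection*{Tuples and contours}
For tuples $\lambda,\rho$ and a scalar $c$, we set
\[
\sm{\lambda}:=\sum_i\lambda_i\,,\qquad \Delta(\lambda):=\prod_{i<j}(\lambda_i-\lambda_j)\,,\qquad \GG(c+\lambda\pm\rho):=\prod_{i,j}\Gamma(c+\lambda_i\pm\rho_j)\,.
\]
The last product is over all pairs $(i,j)$, also when $\lambda=\rho$. Vertical contours are oriented upwards. The \emph{Sklyanin measure} in $R$ variables is
\[
\mathfrak{s}(\diff\lambda):=\frac{1}{(2\pi\ii)^RR!}\prod_{i\neq j}\frac{1}{\Gamma(\lambda_i-\lambda_j)}\prod_{i=1}^R\diff\lambda_i\,.
\]
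Finally, $(z)_p:=z(z+1)\cdots(z+p-1)$, and $C$ denotes a constant that may change from line to line.

\section{Linearisation}\label{sec:lin}

In this section we realise the polymer as a limit of products of triangular matrices. Throughout the article, $\alpha\in(0,\infty)^n$ and $\beta\in(0,\infty)^N$.

\begin{definition}
For $1\leq i\leq N$ and $1\leq\ell\leq n$, let $V^i(\ell)$ be independent $d\times d$ inverse Wishart matrices of index $\alpha_\ell+\beta_i$. The \emph{partition functions} $Z^i(\ell)$ are defined by \eqref{eq:rec}--\eqref{eq:init}.
\end{definition}

Since a constant may be added to $\alpha$ and subtracted from $\beta$, this covers all the parameters allowed in~\cite{ABO23}. The law of $Z^N(n)$ is unchanged if $(n,\alpha)$ and $(N,\beta)$ are interchanged.

\begin{definition}
Let $\nu\in\R^M$ with $\nu_j>-\min\alpha$ for all $j$. Under $\P_\nu$, let $U_1,\dots,U_n$ be $M\times M$ upper triangular matrices with positive diagonals and jointly independent entries. The entries above the diagonal are Gaussian, and $(U_\ell)_{jj}^2$ is gamma distributed with shape $\alpha_\ell+\nu_j$. We set
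\[
H:=(U_n\cdots U_1)^*(U_n\cdots U_1)\,.
\]
\end{definition}

For $D\geq d$, let $\nu^D\in\R^{ND}$ be the concatenation, over $i=1,\dots,N$, of the progressions
\[
\big(\beta_i+(D-1)\theta,\ \dots,\ \beta_i+\theta,\ \beta_i\big)\,.
\]

\begin{theorem}\label{thm:lin}
Let $H$ be sampled under $\P_{\nu^D}$, and let $G$ be an independent $d\times ND$ Gaussian matrix. Then $(\theta D)^{-N}GH^{-1}G^*$ converges in law to $Z^N(n)$ as $D\to\infty$. In particular, if $S\in\pos_d$ has eigenvalues $s_1,\dots,s_d$, then
\begin{equation}\label{eq:linLaplace}
\E\,\e^{-\tr[SZ^N(n)]}=\lim_{D\to\infty}\E_{\nu^D}\prod_{k=1}^d\big|I+s_k(\theta D)^{-N}H^{-1}\big|^{-\theta}.
\end{equation}
\end{theorem}

\begin{proof}
Set $Y(0):=G$ and $Y(\ell):=Y(\ell-1)U_\ell^{-1}$. Split $Y(\ell)$ into $d\times D$ blocks $Y_1(\ell),\dots,Y_N(\ell)$, and $U_\ell$ into $D\times D$ blocks $U_\ell^{ji}$. Define
\[
A_i(\ell):=(\theta D)^{-i}\,Y_i(\ell)Y_i(\ell)^*\,,\qquad A_0(\ell):=0\,.
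\]
Since $GH^{-1}G^*=\sum_i(\theta D)^iA_i(n)$, it suffices to show that the array $(A_i(\ell))$ converges in law to $(Z^i(\ell))$. We add one site $(\ell,i)$ at a time, in lexicographic order. For $\ell=0$, the law of large numbers gives the initial state~\eqref{eq:init}.

Let $\ell\geq1$, and assume joint convergence at all sites preceding $(\ell,i)$. The $i$-th block of the identity $Y(\ell)U_\ell=Y(\ell-1)$ reads
\begin{equation}\label{eq:block}
Y_i(\ell)\,U_\ell^{ii}=B\,,\qquad B:=Y_i(\ell-1)-\sum_{j<i}Y_j(\ell)\,U_\ell^{ji}\,.
\end{equation}
Let $\mathcal{F}$ be generated by $G,U_1,\dots,U_{\ell-1}$ and the first $i-1$ block columns of $U_\ell$. The blocks $Y$ at all preceding sites are $\mathcal{F}$-measurable, whereas the $U_\ell^{ji}$, $j<i$, are Gaussian and independent of $\mathcal{F}$. Hence, given $\mathcal{F}$, the matrix $(\theta D)^{-i/2}B$ has the law of $y+(\theta D)^{-1/2}\Sigma^{1/2}\Xi$, where $\Xi$ is a $d\times D$ Gaussian matrix and
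\[
y:=(\theta D)^{-i/2}Y_i(\ell-1)\,,\qquad \Sigma:=\sum_{j<i}(\theta D)^{j-i+1}A_j(\ell)\,.
\]
We have $yy^*=A_i(\ell-1)$, while $\Sigma-A_{i-1}(\ell)\to0$ and $(\theta D)^{-1}\Xi\Xi^*\to I_d$ in probability. The cross term is negligible, because
\[
\E\Big[\big\|(\theta D)^{-1/2}\Sigma^{1/2}\Xi y^*\big\|_{\mathrm{HS}}^2\,\Big|\,\mathcal{F}\Big]=D^{-1}\tr[\Sigma]\tr[A_i(\ell-1)]
\]
and both traces are tight. Therefore
\[
(\theta D)^{-i}BB^*-A_{i-1}(\ell)-A_i(\ell-1)\to0\qquad\text{in probability.}
\]
By the choice of $\nu^D$, the block $U_\ell^{ii}$ is the Bartlett factor of a Wishart matrix of index $\alpha_\ell+\beta_i$. It is independent of $\mathcal{F}$ and $B$. By~\eqref{eq:block} and~\eqref{eq:compress}, the conditional law of $A_i(\ell)$ given $\mathcal{F}$ and $B$ is that of $T_{(\theta D)^{-i}BB^*}(V^i(\ell))$. The map $(x,y)\mapsto T_y(x)$ is continuous on positive semidefinite matrices, which completes the induction.

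Formula~\eqref{eq:linLaplace} follows by integrating out $G$ with~\eqref{eq:gauss}.
\end{proof}

\section{The Laplace transform}\label{sec:laplace}

Here we evaluate the limit~\eqref{eq:linLaplace}. The law of the eigenvalues of $H$ depends on $\nu$ through a spherical function. We show that multiplying this function by one of the determinants in~\eqref{eq:linLaplace} amounts to an integral transform in $\nu$, with one integration variable for each arithmetic progression. The number of variables therefore stays fixed as $D\to\infty$.

\subsection{Spherical functions}

Write $x\in\pos_M$ as $u^*u$, with $u$ upper triangular with positive diagonal. For $\nu\in\C^M$, let
\[
p_\nu(x):=\prod_{j=1}^Mu_{jj}^{2(\nu_j+(j-1)\theta)}\,,\qquad \phi_\nu(x):=\int_{\mathcal{O}_M}p_\nu(v^*xv)\diff v\,,
\]
where $\diff v$ is the Haar probability measure. From the definition, $\phi_\nu(x)$ is entire in $\nu$ and real analytic in $x$, its Taylor coefficients at $x=I$ are polynomials in $\nu$, and
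\begin{equation}\label{eq:phibound}
|\phi_\nu(x)|\leq\phi_{\Re\nu}(x)\leq C_x\,\e^{C_x\sum_j|\Re\nu_j|}\,.
\end{equation}
We also use three classical facts; see \cite[Ch.~XI, XIV]{FK94}, \cite[Ch.~VII]{Mac95} and~\cite{KK19}. First, $\phi_\nu$ is symmetric in $\nu$. Second, let $J_\kappa$ be the Jack polynomial in $M$ variables with Jack parameter $1/\theta$, normalised by $J_\kappa(1,\dots,1)=1$ and evaluated at the eigenvalues of its argument. Then
\begin{equation}\label{eq:jack}
J_\kappa(x^{-1})=\phi_{-u}(x)\,,\qquad u_i:=\kappa_i+(M-i)\theta\,.
\end{equation}
Third, if $\theta=1$ and $x$ has eigenvalues $h_1,\dots,h_M$, the Gelfand--Naimark formula states that
\begin{equation}\label{eq:GN}
\phi_\nu(x)=\mathrm{const}_M\cdot\frac{\det\big[h_i^{\nu_j+M-1}\big]}{\Delta(\nu)\Delta(h)}\,.
\end{equation}

Let $\nu^0_j:=(M-j)\theta$. Under $\P_{\nu^0}$, each $U_\ell^*U_\ell$ is a Wishart matrix of index $\alpha_\ell$.

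\begin{lemma}\label{lem:omega}
There is an invariant measure $\omega$ on $\pos_M$, not depending on $\nu$, such that
\begin{equation}\label{eq:omega}
\E_\nu f(H)=\frac{1}{\GG(\alpha+\nu)}\int f\phi_\nu\diff\omega
\end{equation}
for every invariant $f\geq0$. Moreover, $\int\phi_\lambda\diff\omega=\GG(\alpha+\lambda)$ whenever $\Re\lambda_j>-\min\alpha$ for all $j$.
\end{lemma}

\begin{proof}
If $H'$ is invariant and independent of $U_1$, the polar decomposition of $U_1$ shows that $U_1^*H'U_1$ has the law of $T_{U_1^*U_1}(H')$. By induction on $n$, under $\P_{\nu^0}$ the matrix $H$ is distributed as a symmetrised product of independent Wishart matrices, and is invariant. The diagonal of $U_n\cdots U_1$ is the product of the diagonals, so comparing gamma densities gives
\[
\frac{\diff\P_\nu}{\diff\P_{\nu^0}}=\frac{\GG(\alpha+\nu^0)}{\GG(\alpha+\nu)}\,\frac{p_\nu(H)}{|H|^{(M-1)\theta}}\,.
\]
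Take $\omega(\diff x):=\GG(\alpha+\nu^0)|x|^{-(M-1)\theta}\,\P_{\nu^0}(H\in\diff x)$ and average over $\mathcal{O}_M$ to obtain~\eqref{eq:omega}. The last claim follows by choosing $f=1$ and continuing analytically, using~\eqref{eq:phibound}.
\end{proof}

\subsection{An integral Pieri rule}

Let $m_1,\dots,m_R$ be positive integers with sum $M$. Given $b\in\C^R$, set
\[
a_j:=b_j+m_j\theta\,,\qquad \hat b:=\big(b_j+k\theta\colon\ 1\leq j\leq R,\ 1\leq k<m_j\big)\,.
\]
Thus $(b,\hat b)\in\C^M$ consists of $R$ progressions of step $\theta$, with initial terms $b_j$ and lengths $m_j$.

\begin{proposition}\label{prop:pieri}
If $\max_j\Re b_j<c<\min_j\Re a_j$, then, for all $s>0$ and $x\in\pos_M$,
\begin{equation}\label{eq:pieri}
|I+sx^{-1}|^{-\theta}\phi_{(b,\hat b)}(x)=\int_{(c+\ii\R)^R}s^{\sm{b}-\sm{\lambda}}\,\frac{\GG(\lambda-b)\,\GG(a-\lambda)}{\GG(a-b)}\,\phi_{(\lambda,\hat b)}(x)\,\mathfrak{s}(\diff\lambda)\,.
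\end{equation}
\end{proposition}

When all $m_j=1$, the right-hand side is a dual Baxter operator of the kind studied in~\cite{GLO08,BCDK25}.

\begin{proof}
We first prove a series version. Define $Q_r$ by $|I-zy|^{-\theta}=\sum_rz^rQ_r(y)$. For irrational $\theta>0$ and $u$ as in~\eqref{eq:jack}, the Pieri rule for Jack polynomials reads
\begin{equation}\label{eq:jackpieri}
Q_rJ_\kappa=\sum_{p\in\Z_{\geq0}^M,\ \sm{p}=r}\frac{\Delta(u+p)}{\Delta(u)}\prod_{i,j=1}^M\frac{(u_i-u_j+\theta)_{p_i}}{(u_i-u_j+1)_{p_i}}\,J_{\kappa+p}\,,
\end{equation}
the coefficient being zero unless $\kappa+p$ is a partition. This form is obtained by evaluating the eigenrelation for the operators $\mathcal{H}_r$ of~\cite[\S~5]{NS21} at $z_i=q^{\kappa_i}t^{M-i}$, applying the evaluation symmetry of Macdonald polynomials~\cite[VI-(6.6)]{Mac95}, and letting $q\to1$ with $t=q^\theta$.

Fix $r$. Let $\kappa$ take $R$ distinct values, with multiplicities $m_1,\dots,m_R$ and gaps larger than $r$. Up to ordering, $-u$ is then of the form $(b,\hat b)$. If $\kappa_i=\kappa_{i-1}$, the factor $(u_i-u_{i-1}+\theta)_{p_i}=(0)_{p_i}$ forces $p_i=0$. Hence only the coordinates $-b_1,\dots,-b_R$ of $u$ move, and we relabel their increments as $p_1,\dots,p_R$. Apart from $\Delta(b-p)/\Delta(b)$, the factors that couple $-b_i$ with the $j$-th progression are, with $z_k:=b_j-b_i+k\theta$,
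\[
\prod_{k=0}^{m_j-1}\frac{(z_{k+1})_{p_i}}{(z_k+1)_{p_i}}\prod_{k=1}^{m_j-1}\frac{z_k+p_i}{z_k}=\frac{(z_{m_j})_{p_i}}{(z_0+1)_{p_i}}\,.
\]
The resulting identity is continuous in $\theta>0$, so it holds for $\theta\in\{1/2,1\}$. By~\eqref{eq:jack}, it becomes
\begin{equation}\label{eq:series}
Q_r(x^{-1})\,\phi_{(b,\hat b)}(x)=\sum_{\sm{p}=r}\gamma_p\,\phi_{(b-p,\hat b)}(x)\,,\qquad
\gamma_p:=\frac{\Delta(b-p)}{\Delta(b)}\prod_{i,j=1}^R\frac{(a_j-b_i)_{p_i}}{(1+b_j-b_i)_{p_i}}\,.
\end{equation}
The Taylor coefficients of both sides at $x=I$ are rational in $b$, and they agree on a Zariski dense set. Thus~\eqref{eq:series} holds for all $x$ and all $b\in\C^R$ such that $b_i-b_j\notin\Z$ for $i\neq j$.

We now turn to the integral. By the reflection formula and Stirling's formula,
\[
|\Gamma(z-b_j)\Gamma(a_j-z)|\leq C(1+|z|)^C\e^{-\pi|\Im z|}
\]
for $\Re z\leq c$, away from the poles. The Sklyanin density is a constant multiple of $\prod_{i<j}(\lambda_i-\lambda_j)\sin\pi(\lambda_i-\lambda_j)$. Together with~\eqref{eq:phibound}, this bounds the integrand in~\eqref{eq:pieri}, for complex $s$, by
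\[
C\,\big|s^{\sm{b}}\big|\prod_{i=1}^R(1+|\lambda_i|)^C\,\e^{C_x|\Re\lambda_i|}\,|s|^{-\Re\lambda_i}\,\e^{-(\pi-|\arg s|)|\Im\lambda_i|}\,.
\]
Both sides of~\eqref{eq:pieri} are therefore analytic in $|\arg s|<\pi$ and continuous in $b$. We may then assume that $s>0$ is small and that $b_i-b_j\notin\Z$ for $i\neq j$.

For small $s$, the same bound lets us move all the contours to $-\infty$. The poles crossed are simple and lie at $\lambda_i=b_{\sigma(i)}-p_i$, with $p_i\in\Z_{\geq0}$. The Sklyanin density vanishes there unless $\sigma$ is a permutation, and the $R!$ permutations contribute equally. For $\sigma=\mathrm{id}$, the residue of the gamma factors is
\[
\prod_i\frac{(-1)^{p_i}}{p_i!}\prod_{i\neq j}\frac{\Gamma(b_i-b_j-p_i)}{\Gamma(b_i-b_j-p_i+p_j)}\prod_{i,j}(a_j-b_i)_{p_i}=(-1)^{\sm{p}}\gamma_p\,,
\]
where we used $\Gamma(z-p)=(-1)^p\Gamma(z)/(1-z)_p$ and $\Gamma(z)\Gamma(-z)=-\pi/(z\sin\pi z)$. The integral thus equals $\sum_p(-s)^{\sm{p}}\gamma_p\,\phi_{(b-p,\hat b)}(x)$. By~\eqref{eq:series}, this is the left-hand side of~\eqref{eq:pieri}.
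\end{proof}

\subsection{The contour integral formula}

Let $\tilde\beta:=(\beta_i+k\theta\colon 1\leq i\leq N,\ 0\leq k<d)$, and choose real numbers $c_1,\dots,c_d$ with
\begin{equation}\label{eq:contours}
c_k<c_{k+1}<c_k+\theta\quad(1\leq k<d)\,,\qquad c_d>\max\beta+(d-1)\theta\,.
\end{equation}
By the symmetry between $n$ and $N$, the assumption $n\geq N$ below is no restriction.

\begin{theorem}\label{thm:laplace}
Let $\F=\R$ or $\C$, $d\geq1$ and $n\geq N\geq1$. For every $S\in\pos_d$ with eigenvalues $s_1,\dots,s_d$,
\begin{equation}\label{eq:main}
\begin{split}
\E\,\e^{-\tr[SZ^N(n)]}=\int&\ \frac{\GG(\alpha+\lambda^d)}{\GG(\alpha+\tilde\beta)}\;\GG\big(\lambda^d-\beta-(d-1)\theta\big)\\
&\times\prod_{k=1}^{d-1}\frac{\GG(\lambda^{k+1}-\lambda^k)\,\GG(\theta+\lambda^k-\lambda^{k+1})}{\GG(\theta+\lambda^k-\lambda^k)}\\
&\times\prod_{k=1}^ds_k^{\sm{\beta}+(k-1)N\theta+\sm{\lambda^{k-1}}-\sm{\lambda^k}}\,\mathfrak{s}(\diff\lambda^k)\,,
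\end{split}
\end{equation}
where $\lambda^k$ runs over $(c_k+\ii\R)^{kN}$ and $\lambda^0$ is the empty tuple.
\end{theorem}

\begin{lemma}\label{lem:conv}
The integral in~\eqref{eq:main} converges absolutely.
\end{lemma}

\begin{proof}
Let $y^k:=\Im\lambda^k$ and $I_{k,l}:=\sum_{i,j}|y^k_i-y^l_j|$. By~\eqref{eq:contours}, all the gamma functions in the numerator have arguments with positive real part. By Stirling's formula, the integrand is bounded by a polynomial times $\e^{\pi\Psi/2}$, where
\[
\Psi:=\sum_{k=1}^d\big(I_{k,k}+I_{k-1,k-1}-2I_{k,k-1}\big)-(n+N)\|y^d\|_1\,.
\]
For $t\neq0$, let $n_k(t):=\#\{i\colon y^k_i/t>1\}$ and $e_k:=n_k-n_{k-1}$. Then
\[
\|y^k\|_1=\int_\R n_k\diff t\,,\qquad I_{k,l}=\int_\R\big[n_k(lN-n_l)+n_l(kN-n_k)\big]\diff t\,,
\]
so the $k$-th summand of $\Psi$ equals $2\int(Ne_k-e_k^2)\diff t$. Since $e_k$ is integer-valued and $n\geq N$,
\[
\Psi\leq(N-n)\|y^d\|_1-2\sum_{k=1}^d\int_\R|e_k|\diff t\leq-2\max_k\|y^k\|_1\,.\qedhere
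\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laplace}]
Let $D$ be large and set $\beta^{[k]}:=(\beta_i+r\theta\colon 1\leq i\leq N,\ k\leq r<D)$. Then $\nu^D$, $\beta^{[0]}$ and $(\tilde\beta,\beta^{[d]})$ agree up to ordering. For $k=1,\dots,d$ in turn, we apply Prop.~\ref{prop:pieri} to $\phi_{(\lambda^{k-1},\beta^{[k-1]})}$, treating each entry of $\lambda^{k-1}$ as a progression of length one. That is, we take $s=s_k(\theta D)^{-N}$, $c=c_k$ and
\[
b=\big(\lambda^{k-1},\,\beta+(k-1)\theta\big)\,,\qquad a=\big(\lambda^{k-1}+\theta,\,\beta+D\theta\big)\,,\qquad\hat b=\beta^{[k]}\,.
\]
The hypothesis on $c$ holds by~\eqref{eq:contours}, which implies $c_k>\max\beta+(k-1)\theta$. The $k$-th step produces $\phi_{(\lambda^k,\beta^{[k]})}$, with the gamma factors
\begin{multline*}
\frac{\GG(\lambda^k-\lambda^{k-1})\,\GG(\theta+\lambda^{k-1}-\lambda^k)}{\GG(\theta+\lambda^{k-1}-\lambda^{k-1})}
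\cdot\frac{\GG(\lambda^k-\beta-(k-1)\theta)}{\GG(\lambda^{k-1}-\beta-(k-2)\theta)}\\
\cdot\frac{\GG(D\theta+\beta-\lambda^k)}{\GG(D\theta+\beta-\lambda^{k-1})\,\GG((D-k+1)\theta+\beta-\beta)}\,.
\end{multline*}
The second and third fractions telescope over $k$.

Next we integrate against $\omega/\GG(\alpha+\nu^D)$. By Lemma~\ref{lem:omega}, this turns $\phi_{(\lambda^d,\beta^{[d]})}$ into $\GG(\alpha+\lambda^d)/\GG(\alpha+\tilde\beta)$. The expectation on the right-hand side of~\eqref{eq:linLaplace} is therefore the integral~\eqref{eq:main} with the extra factor
\[
E_D(\lambda^d):=(\theta D)^{N(\sm{\lambda^d}-\sm{\tilde\beta})}\,\frac{\GG(D\theta+\beta-\lambda^d)}{\GG(D\theta+\beta-\tilde\beta)}\,.
\]
By Stirling's formula $E_D\to1$ pointwise, and $|E_D(\lambda^d)|\leq E_D(\Re\lambda^d)$, which is bounded in $D$. This bound, \eqref{eq:phibound} and Lemma~\ref{lem:conv} justify the use of Fubini's theorem above. They also give~\eqref{eq:main} by dominated convergence.
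\end{proof}

\begin{remark}
For $d=1$, the middle line of~\eqref{eq:main} is absent and $\theta$ disappears. We obtain a proof of the formula of~\cite{COSZ14} that uses neither the geometric RSK correspondence nor Whittaker functions.
\end{remark}

\section{The underlying point process}\label{sec:pp}

In this section we let $D\to\infty$ in the spectrum of $H$. Under $\P_{\nu^D}$, let $\xi^D_1\geq\xi^D_2\geq\cdots$ be the eigenvalues of $(\theta D)^{-N}H^{-1}$, followed by zeros.

\subsection{A representation in all dimensions}

\begin{theorem}\label{thm:xi}
Let $\F=\R$ or $\C$. As $D\to\infty$, the sequence $\xi^D$ converges in law, coordinatewise, to a summable sequence $\xi_1\geq\xi_2\geq\dots>0$. For every $d\geq1$, identity~\eqref{eq:rep} holds with Gaussian vectors $g_k\in\F^d$ that are independent of each other and of $\xi$.
\end{theorem}

\begin{proof}
As in~\cite{OV96}, consider the space $\Omega$ of pairs $(\xi,\sigma)$ with $\xi_1\geq\xi_2\geq\dots\geq0$ and $\sum_k\xi_k\leq\sigma<\infty$, with the product topology. The sets $\{\sigma\leq L\}$ are compact. For $s>0$, the function
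\[
R_s(\xi,\sigma):=\e^{-\theta s\sigma}\prod_k\Big(\frac{\e^{s\xi_k}}{1+s\xi_k}\Big)^\theta
\]
is continuous, because $\xi_k\leq\sigma/k$, and satisfies $0<R_s\leq(1+s\sigma)^{-\theta}$. With $\sigma^D:=\sum_k\xi^D_k$, formula~\eqref{eq:linLaplace} says that
\begin{equation}\label{eq:Rmom}
\lim_{D\to\infty}\E\prod_{k=1}^dR_{s_k}(\xi^D,\sigma^D)=\E\,\e^{-\tr[SZ^N(n)]}\qquad\text{for all }d\,.
\end{equation}
Taking $d=1$ and $s_1\to0$ shows that $\sigma^D$ is tight. The functions $R_s$ separate points, as one sees from the zeros of the entire function $s\mapsto R_s^{-1/\theta}$. They are bounded, so their mixed moments determine a law on $\Omega$. Hence $(\xi^D,\sigma^D)$ converges in law to some $(\xi,\sigma)$. By~\eqref{eq:Rmom} and~\eqref{eq:gauss}, for every $d$,
\begin{equation}\label{eq:withEta}
Z^N(n)\overset{\mathrm{law}}{=}\theta\eta I_d+\sum_k\xi_kg_kg_k^*\,,\qquad\eta:=\sigma-\sum_k\xi_k\,.
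\end{equation}

To see that $\eta=0$, let $d\to\infty$. By~\eqref{eq:rec} and the inequality of arithmetic and geometric means,
\[
|Z^N(n)|^{1/d}\leq\tfrac1d\tr\big[Z^{N-1}(n)+Z^N(n-1)\big]\cdot|V^N(n)|^{1/d}\,.
\]
The first factor is tight in $d$. Indeed, each summand is $0$, $I_d$, or of the form~\eqref{eq:withEta}, whose normalised trace has conditional mean $\theta\sigma$. The second factor tends to $0$ in probability, since $|V^N(n)|^{-1}$ is a product of independent gamma variables with shapes $\alpha_n+\beta_N+j\theta$, $0\leq j<d$. By~\eqref{eq:withEta}, $|Z^N(n)|^{1/d}$ stochastically dominates $\theta\eta$, so $\eta=0$. Finally, every $\xi_k$ is positive because $Z^N(n)$ has full rank for every $d$.
\end{proof}

\subsection{Determinantal structure}

For the rest of this section, $\F=\C$. Set
\[
F(w):=\frac{\prod_{\ell=1}^n\Gamma(\alpha_\ell-w)}{\prod_{i=1}^N\Gamma(\beta_i+w)}\,.
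\]
Fix $\epsilon>0$ smaller than all the $\alpha_\ell$ and $\beta_i$. Let $\mathcal{C}_\pm$ be the boundary of the half-strip $\{\pm\Re w>\epsilon,\ |\Im w|<1\}$, oriented so that its vertical part goes upwards.

\begin{theorem}\label{thm:det}
For $\F=\C$, the points $(\log\xi_k)_{k\geq1}$ form a determinantal point process on $\R$ with kernel
\begin{equation}\label{eq:kernel}
K(x,y)=\frac{1}{(2\pi\ii)^2}\int_{\mathcal{C}_-}\diff v\int_{\mathcal{C}_+}\diff w\,\frac{F(w)}{F(v)}\,\frac{\e^{vx-wy}}{w-v}\,.
\end{equation}
Consequently, for all $d\geq1$ and $S\in\pos_d$,
\begin{equation}\label{eq:fredholm}
\E\,\e^{-\tr[SZ^N(n)]}=\lim_{r\to\infty}\det(1-f_SK)_{L^2(-r,r)}\,,\qquad f_S(x):=1-|I_d+\e^xS|^{-1}\,.
\end{equation}
\end{theorem}

\begin{proof}
Denote the eigenvalues of $H$ by $\e^{-x_1},\dots,\e^{-x_M}$. Under $\P_{\nu^0}$, $H$ is a product of complex Wishart matrices of indices $\alpha_\ell$. By~\cite{AIK13,KK19}, the vector $x$ then has density proportional to $\Delta(\e^{-x})\det[\rho^{(j-1)}(x_i)]$, where
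\[
\rho(x):=\int_{\ii\R}\prod_\ell\Gamma(\alpha_\ell-w)\,\e^{-wx}\,\frac{\diff w}{2\pi\ii}\,.
\]
Let the $\nu_j>\epsilon$ be distinct. By~\eqref{eq:omega} and~\eqref{eq:GN}, the density under $\P_\nu$ is proportional to $\det[\e^{-\nu_jx_i}]\det[\rho^{(j-1)}(x_i)]$. Put $F_\nu(w):=\prod_\ell\Gamma(\alpha_\ell-w)\prod_j(w+\nu_j)$. The functions
\[
\rho_j(y):=\int_{\ii\R}\frac{F_\nu(w)\,\e^{-wy}}{(w+\nu_j)F_\nu'(-\nu_j)}\,\frac{\diff w}{2\pi\ii}
\]
lie in the span of $\rho,\dots,\rho^{(M-1)}$, and $\int\e^{-\nu_ky}\rho_j(y)\diff y=\delta_{jk}$ by Laplace inversion. The $x_i$ thus form a biorthogonal ensemble, which is determinantal with kernel $\sum_j\e^{-\nu_jx}\rho_j(y)$~\cite{Bor98}. By the residue theorem, this kernel is~\eqref{eq:kernel} with $F_\nu$ in place of $F$; the contours may be deformed to $\mathcal{C}_\pm$ by Stirling's formula. By continuity, the $\nu_j$ need not be distinct.

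Take $\nu=\nu^D$ and shift the points by $-N\log D$. This replaces $F_\nu$ with
\begin{equation}\label{eq:FD}
F^D(w):=\prod_\ell\Gamma(\alpha_\ell-w)\prod_iq_D(\beta_i+w)\,,\qquad q_D(z):=\frac{\Gamma(z+D)}{\Gamma(z)\Gamma(D)D^z}\,.
\end{equation}
We have $q_D\to1/\Gamma$ locally uniformly. Moreover, $|q_D(z+1)/q_D(z)|=|z^{-1}+D^{-1}|\leq2$ when $|\Im z|=1$. Hence, uniformly in $D$,
\[
|q_D(\beta_i+w)|\leq C2^{|w|}\ \text{ on }\mathcal{C}_+\,,\qquad|q_D(\beta_i+v)|^{-1}\leq C2^{|v|}\ \text{ on }\mathcal{C}_-\,.
\]
As $\Gamma(\alpha_\ell-w)$ and $1/\Gamma(\alpha_\ell-v)$ decay faster than exponentially along these contours, the kernels converge locally uniformly to $K$.

Let $f\colon\R\to[0,1]$ be continuous with compact support. By Hadamard's inequality, $\E\prod_k(1-f(\log\xi^D_k))\to\det(1-fK)$. By Theorem~\ref{thm:xi}, the limit also equals $\E\prod_k(1-f(\log\xi_k))$, which proves the first claim. Finally, \eqref{eq:rep} and~\eqref{eq:gauss} give $\E\,\e^{-\tr[SZ^N(n)]}=\E\prod_k(1-f_S(\log\xi_k))$, and~\eqref{eq:fredholm} follows by monotone convergence.
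\end{proof}

\subsection{Moments of power sums}

For asymptotics, the following formula is more convenient than the kernel.

\begin{proposition}\label{prop:mom}
Let $\F=\C$, and let $t_1,\dots,t_m\in\C$ satisfy $\Re t_j>1/n$ and $2\sum_j\Re t_j<\min\alpha$. Choose $c_1\geq0$ and $c_{j+1}>c_j+\Re t_j$ for $1\leq j\leq m$, where $c_{m+1}:=\min\alpha$. Then
\begin{equation}\label{eq:mom}
\E\prod_{j=1}^m\Big(\sum_k\xi_k^{t_j}\Big)=\int\det\Big[\frac{1}{w_i+t_i-w_j}\Big]_{i,j=1}^m\prod_{j=1}^m\frac{F(w_j+t_j)}{F(w_j)}\,\frac{\diff w_j}{2\pi\ii}\,,
\end{equation}
where $w_j$ runs over $c_j+\ii\R$.
\end{proposition}

\begin{proof}
We use difference operators, as in~\cite{BC14}. With $\mathbf{e}_j$ the standard basis vectors, let
\[
\mathcal{D}_tf(\nu):=\sum_j\frac{\Delta(\nu-t\mathbf{e}_j)}{\Delta(\nu)}f(\nu-t\mathbf{e}_j)\,.
\]
By~\eqref{eq:GN}, $\tr[x^{-t}]\phi_\nu(x)=\mathcal{D}_t\phi_\nu(x)$. Hence, by Lemma~\ref{lem:omega}, for generic $\nu\in(0,\infty)^M$,
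\[
\E_\nu\prod_j\tr[H^{-t_j}]=\GG(\alpha+\nu)^{-1}\,\mathcal{D}_{t_1}\cdots\mathcal{D}_{t_m}\GG(\alpha+\nu)\,.
\]
Suppose that $g(-w-t)/g(-w)$ is holomorphic in $\Re w\leq c$ and is $O(|w|^{-r})$ there for some $r>1$. If all $\Re\nu_j>-c$, the residue theorem gives
\[
\mathcal{D}_t\prod_jg(\nu_j)=\frac1t\int_{c+\ii\R}\frac{g(-w-t)}{g(-w)}\prod_j\Big(g(\nu_j)\,\frac{w+t+\nu_j}{w+\nu_j}\Big)\frac{\diff w}{2\pi\ii}\,.
\]
The integrand is again a product over $j$. Starting from $g(z)=\prod_\ell\Gamma(\alpha_\ell+z)$, we may therefore apply this identity with $(t_m,c_m),\dots,(t_1,c_1)$ in turn, the decay exponent being $r=n\Re t_j$. Each pair $i<j$ contributes the bounded factor
\[
\frac{(w_j+t_j-w_i-t_i)(w_j-w_i)}{(w_j-w_i-t_i)(w_j+t_j-w_i)}\,.
\]
Together with $\prod_jt_j^{-1}$, these factors form the Cauchy determinant in~\eqref{eq:mom}. Letting $\nu\to\nu^D$, we obtain~\eqref{eq:mom} for $\xi^D$ and $F^D$ whenever the contours exist.

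On the contours, $|q_D(z+t)/q_D(z)|\leq C|z^{-1}+D^{-1}|^{\Re t}\leq C$ for $z=\beta_i+w$. The right-hand sides thus converge as $D\to\infty$ by dominated convergence. In particular, $\E\sum_k(\xi_k^D)^{t'}$ is bounded for $1/n<t'<\min_j\Re t_j$. This controls the tails of the sums $\sum_k(\xi^D_k)^{t_j}$, which therefore converge jointly in law. Their product is bounded in $L^2$, by the same formula with each exponent $\Re t_j$ taken twice. So the left-hand sides converge as well.
\end{proof}

\section{Large matrices}\label{sec:large}

We now apply the exact solution to two regimes in which $d\to\infty$.

\subsection{Fixed lattice size}

For free cumulants and asymptotic freeness, we refer to~\cite{MS17}. The two summands in~\eqref{eq:rec} depend on common weights, so the following limit cannot be computed by successive free convolutions.

\begin{theorem}\label{thm:free}
Let $\F=\R$ or $\C$. Fix $n\geq2$, $N\geq1$ and $a_\ell,b_i>0$, and take $\alpha_\ell=\theta d\,a_\ell$ and $\beta_i=\theta d\,b_i$. As $d\to\infty$, the empirical spectral distribution of $(\theta d)^{n+N-1}Z^N(n)$ converges weakly, in probability, to the compactly supported law with free cumulants
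\[
\kappa_m=\frac1m\int_{\ii\R}\prod_{\ell=1}^n(a_\ell-w)^{-m}\prod_{i=1}^N(b_i+w)^{-m}\,\frac{\diff w}{2\pi\ii}\,,\qquad m\geq1\,.
\]
\end{theorem}

\begin{proof}
The rescaled matrix $\tilde Z$ is the partition function with weights $\theta d\,V^i(\ell)$. These weights are independent and invariant. By the Marchenko--Pastur theorem and the convergence of the smallest Wishart eigenvalue, their norms are bounded with high probability, and their spectral distributions have the same limits for both fields. The recursion involves only sums, products and square roots, and square roots are uniformly approximable by polynomials on bounded intervals. By asymptotic freeness~\cite{Voi91,CS06}, each $d^{-1}\tr\tilde Z^m$ converges in probability to a moment of a compactly supported law that does not depend on $\F$. We may thus take $\F=\C$.

Let $\pi_m:=d^{-1}\sum_k(d^{n+N}\xi_k)^m$. We have
\[
\frac{F(dw+m)}{F(dw)}=\prod_{r=1}^m\Big[\prod_\ell\big(d(a_\ell-w)-r\big)\prod_i\big(d(b_i+w)+r-1\big)\Big]^{-1}.
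\]
Prop.~\ref{prop:mom}, with contours dilated by $d$, then shows that $\E\pi_m\to\kappa_m$ and $\operatorname{Var}\pi_m=O(d^{-2})$. By~\eqref{eq:rep} and Wick's formula,
\[
\E\big[d^{-1}\tr\tilde Z^m\,\big|\,\xi\big]=\sum_{\sigma\in S_m}d^{\,\#\sigma+\#(\sigma^{-1}\gamma)-m-1}\prod_{c\in\sigma}\pi_{|c|}\,,
\]
where $\gamma=(1\,2\cdots m)$, $\#$ counts cycles, and $c$ runs over the cycles of $\sigma$. The exponent of $d$ is zero for noncrossing $\sigma$ and negative otherwise. The same expansion shows that the conditional variance is $O(d^{-2})$ times a polynomial in $\pi_1,\dots,\pi_{2m}$. In the limit we obtain the free moment--cumulant formula.
\end{proof}

\begin{remark}
If $a_\ell=a$ and $b_i=b$, then
\[
\kappa_m=\frac1m\binom{m(n+N)-2}{mn-1}(a+b)^{1-m(n+N)}\,.
\]
The binomial coefficient is the number of directed paths from $(1,1)$ to $(mn,mN)$.
\end{remark}

\subsection{Dimension proportional to the lattice size}

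Let $\F=\C$, $N=n$ and $\alpha_\ell=\beta_i=a$, for a fixed $a>0$. With $\psi$ the digamma function, set
\[
h(y):=-2\Re\psi(a+\ii y)\,,\qquad y\in\R\,.
\]
This function is even and decreases strictly to $-\infty$ on $[0,\infty)$. For $u>0$, define $\chi(u)$ by
\[
\frac{1}{2\pi}\int_\R\big(h(y)-\chi(u)\big)_+\diff y=u\,.
\]
Then $\chi$ is continuous and strictly decreasing. We also need the bilinear form
\[
\mathcal{E}(f_1,f_2):=\frac{1}{8\pi^2}\iint_{\R^2}\frac{(f_1(y)-f_1(y'))(f_2(y)-f_2(y'))}{(y-y')^2}\diff y\diff y'\,.
\]

\begin{theorem}\label{thm:clt}
Let $n\to\infty$ with $d/n\to\delta\in(0,\infty)$, and let $z_1\geq\dots\geq z_d$ be the eigenvalues of $Z^n(n)$.
\begin{enumerate}
\item If $k\leq d$ and $k/n\to u>0$, then $n^{-1}\log z_k\to\chi(u)$ in probability.
\item There are constants $m_n$, with $m_n/n^2\to\int_0^\delta\chi(u)\diff u$, such that
\[
\frac{\log|Z^n(n)|-m_n}{n}
\]
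converges in law to a centred Gaussian variable with variance $\mathcal{E}(f,f)\in(0,\infty)$, where $f:=(h-\chi(\delta))_+$.
\end{enumerate}
\end{theorem}

We first study the power sums $X_n(\tau):=\sum_k\xi_k^{\tau/n}$, for $\tau\in2+\ii\R$.

\begin{lemma}\label{lem:X}
As $n\to\infty$, uniformly for bounded arguments,
\[
\frac{\E X_n(\tau)}{n}\to\frac{1}{2\pi\tau}\int_\R\e^{\tau h(y)}\diff y\,,
\]
the joint cumulant of $X_n(\tau_1)$ and $X_n(\tau_2)$ tends to $\mathcal{E}(\e^{\tau_1h},\e^{\tau_2h})$, and joint cumulants of each higher order tend to $0$. Moreover, for every $L>0$ and all large $n$,
\begin{equation}\label{eq:var}
\E|X_n(\tau)-\E X_n(\tau)|^2\leq C_L|\tau|\qquad\text{whenever }|\tau|\leq Ln\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathsf{h}(w):=-\psi(a-w)-\psi(a+w)$, so that $\mathsf{h}(\ii y)=h(y)$ and
\begin{equation}\label{eq:ratio}
\frac{F(w+t)}{F(w)}=\exp\Big(n\int_w^{w+t}\mathsf{h}(v)\diff v\Big)\,.
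\end{equation}
In the strip $0\leq\Re w\leq a/2$, we have $\mathsf{h}(w)=-2\log(1+|w|)+O(1)$ and $\mathsf{h}'=O(1)$. For $t=\tau/n$ with $\tau$ bounded, the ratio~\eqref{eq:ratio} tends to $\e^{\tau\mathsf{h}(w)}$ and is dominated by $C(1+|w|)^{-4}$. The case $m=1$ of~\eqref{eq:mom} gives the first claim.

For $m\geq2$, use fixed distinct contours in the strip. Each term of the determinant in~\eqref{eq:mom} factorises over the cycles of a permutation, so the joint cumulant is obtained by keeping only the $m$-cycles $\sigma$. It converges to
\[
(-1)^{m-1}\int\sum_\sigma\prod_{j=1}^m\frac{\e^{\tau_j\mathsf{h}(w_j)}}{w_j-w_{\sigma(j)}}\,\frac{\diff w_j}{2\pi\ii}\,.
\]
For $m\geq3$ the sum vanishes identically, as in~\cite{Ken01}. Indeed, inserting $m$ between $j$ and $\sigma(j)$ in an $(m-1)$-cycle multiplies its rational factor by $(w_j-w_m)^{-1}-(w_{\sigma(j)}-w_m)^{-1}$, and these differences add up to zero.

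For $m=2$ the rational factor, including the sign, is $(w_1-w_2)^{-2}$. Write $\mathcal{E}(\e^{\tau_1h},\e^{\tau_2h})$ as an integral over $(\ii\R)^2$, move the second contour to the right, and expand the numerator. The two terms whose numerator depends on only one variable integrate to zero. By symmetry of the cumulant in $\tau_1,\tau_2$, each of the other two equals half of its limit.

To prove~\eqref{eq:var}, apply~\eqref{eq:mom} with $t_1=\bar t_2=\tau/n$, $c_1=0$ and $c_2=c:=4/n+a/(4|\tau|)$. As $\mathsf{h}$ is real on $\ii\R$, we have $|\Im\mathsf{h}(w)|\leq C\Re w$ in the strip. Integrating in~\eqref{eq:ratio} first vertically and then horizontally, we find
\[
\Big|\frac{F(w_j+t_j)}{F(w_j)}\Big|\leq C\e^{Cc|\tau|}(1+|w_j+t_j|)^{-4}\leq C_L(1+|w_j+t_j|)^{-4}\,.
\]
The off-diagonal term of the determinant has modulus at most $[c^2/4+(\Im(w_1+t_1-w_2))^2]^{-1}$. The variance is therefore at most $C_L/c$, which gives~\eqref{eq:var}.
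\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
\emph{Step 1: linear statistics.} For $x\in\R$, let
\begin{equation}\label{eq:Lambda}
\Lambda_n(x):=\sum_k\big(n^{-1}\log\xi_k-x\big)_+=\int_{2+\ii\R}X_n(\tau)\,\frac{\e^{-\tau x}}{\tau^2}\,\frac{\diff\tau}{2\pi\ii}\,.
\end{equation}
Since $\E|X_n(\tau)|\leq\E X_n(2)\leq Cn$, Lemma~\ref{lem:X} and dominated convergence give
\[
n^{-1}\E\Lambda_n(x)\to\Lambda(x):=\frac{1}{4\pi}\int_\R(h(y)-x)_+^2\diff y\,.
\]
Let $\zeta_n:=\Lambda_n-\E\Lambda_n$, and define $\zeta_n^R$ in the same way, with the integral in~\eqref{eq:Lambda} restricted to $|\tau|\leq R$. Use~\eqref{eq:var} for $|\tau|\leq Ln$, and the bound $Cn$ for $|\tau|>Ln$. For any compact interval $J$ and large $n$, we obtain
\[
\E\sup_J|\zeta_n-\zeta_n^R|\leq C_LR^{-1/2}+C/L\,,\qquad\E\sup_J|\partial_x\zeta_n^R|\leq C_R\,.
\]
The first bound is made arbitrarily small by choosing $L$ and then $R$. It follows that
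\begin{equation}\label{eq:equi}
\zeta_n(x_n)-\zeta_n(x)\to0\quad\text{in probability, whenever }x_n\to x\text{ in probability.}
\end{equation}
By convergence of cumulants, $\zeta_n^R(x)$ is asymptotically Gaussian with variance $\mathcal{E}(f^R,f^R)$, where $f^R:=\int_{|\tau|\leq R}\e^{\tau(h-x)}\tau^{-2}\diff\tau/(2\pi\ii)$. By Lemma~\ref{lem:X}, $\mathcal{E}(\e^{\tau h},\e^{\bar\tau h})\leq C|\tau|$. Minkowski's inequality then shows that $f^R\to(h-x)_+$ in the seminorm defined by $\mathcal{E}$. Hence $\zeta_n(x)$ converges in law to a centred Gaussian variable with finite variance $\mathcal{E}((h-x)_+,(h-x)_+)$. This variance is positive for $x<h(0)$.

\emph{Step 2: ordered points.} Let $k/n\to u>0$. The convex function $kx+\Lambda_n(x)$ attains its minimum $n^{-1}\sum_{j\leq k}\log\xi_j$ at $x=n^{-1}\log\xi_k$. After division by $n$, it converges pointwise in probability to $ux+\Lambda(x)$, whose unique minimiser is $\chi(u)$ and whose minimum is $\int_0^u\chi$. By convexity,
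\begin{equation}\label{eq:lln}
n^{-1}\log\xi_k\to\chi(u)\qquad\text{in probability.}
\end{equation}
Likewise, $dx+\E\Lambda_n(x)$ has a minimiser $x_n\to\chi(\delta)$, and its minimum $\mu_n$ satisfies $\mu_n/n\to\int_0^\delta\chi$. Comparing the two minima gives
\[
\zeta_n(n^{-1}\log\xi_d)\leq n^{-1}\sum_{j\leq d}\log\xi_j-\mu_n\leq\zeta_n(x_n)\,.
\]
By~\eqref{eq:equi}, we conclude that
\begin{equation}\label{eq:topsum}
\sum_{j\leq d}\log\xi_j=n\mu_n+n\zeta_n(\chi(\delta))+o_\P(n)\,.
\end{equation}

\emph{Step 3: the partition function.} Realise $Z:=Z^n(n)$ as in~\eqref{eq:rep}, and let $G$ be the square matrix with columns $g_1,\dots,g_d$. The min--max principle gives, for $k\leq d$,
\[
\xi_k\,\lambda_{\min}(G^*G)\leq z_k\leq\sum_{j\geq k}\xi_j\|g_j\|^2\leq\xi_k^{1-2/n}\sum_j\xi_j^{2/n}\|g_j\|^2\,.
\]
The variable $d\,\lambda_{\min}(G^*G)$ is standard exponential~\cite{Ede88}, and the last sum has mean $O(n^2)$. Thus (i) follows from~\eqref{eq:lln}.

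For (ii), note that $|Z|\geq\xi_1\cdots\xi_d\,|G^*G|$. As $|G^*G|$ is a product of independent gamma variables with shapes $1,\dots,d$, we have $\log|G^*G|=\log d!+O_\P(\log d)$. In the other direction, the Cauchy--Binet formula gives $\E[|Z|\mid\xi]=d!\,e_d(\xi)$, where $e_d$ is the elementary symmetric function, and
\[
e_d(\xi)\leq\xi_d^d\prod_j\Big(1+\frac{\xi_j}{\xi_d}\Big)\leq\xi_1\cdots\xi_d\,\exp\Big(\sum_j\e^{-|\log\xi_j-\log\xi_d|}\Big)\,.
\]
We claim that the last sum is $o_\P(n)$. Fix $0<\epsilon<\delta$. The terms with $|j-d|\leq\epsilon n$ contribute at most $2\epsilon n+1$. By~\eqref{eq:lln}, with high probability every other term is at most $\e^{-cn}$, for some $c=c(\epsilon)>0$. These terms then contribute at most $d\e^{-cn}+\e^{-c(n-2)}\xi_d^{-2/n}X_n(2)$, which tends to $0$ in probability. This proves the claim, and Markov's inequality yields
\[
\log|Z|=\sum_{j\leq d}\log\xi_j+\log d!+o_\P(n)\,.
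\]
Together with~\eqref{eq:topsum} and Step~1, this proves (ii) with $m_n:=n\mu_n+\log d!$.
\end{proof}

\appendix

\section{Symmetry of matrix Whittaker functions}\label{app:sym}

We recall the definition from~\cite[\S~2.2]{ABO23}. Let $n\geq N$, $s\in\pos_d$ and $z\in\pos_d^N$. Consider arrays $x=(x^i_j\colon 1\leq i\leq n,\ 1\leq j\leq i\wedge N)$ with entries in $\pos_d$ and last row $x^n=z$. Let $p_i:=\prod_j|x^i_j|$, $p_0:=1$ and
\[
\Phi(x):=\tr[s(x^N_N)^{-1}]+\sum\tr[x^{i+1}_{j+1}(x^i_j)^{-1}]+\sum\tr[x^i_j(x^{i+1}_j)^{-1}]\,,
\]
where the sums run over all pairs of entries present in the array. With $\mu(\diff x):=|x|^{-1-(d-1)\theta}\diff x$, the Whittaker function with parameter $\lambda\in\C^n$ is the absolutely convergent integral
\[
\psi^{N,n}_{\lambda;s}(z):=\int\e^{-\Phi(x)}\prod_{i=1}^n\Big(\frac{p_i}{p_{i-1}}\Big)^{-\lambda_i}\prod_{i<n}\prod_j\mu(\diff x^i_j)\,.
\]
For $n=N$, it equals $\e^{-\tr[sz_N^{-1}]}\psi^N_\lambda(z)$, where $\psi^N_\lambda$ is the Whittaker function of~\cite{OC21}.

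\begin{proposition}\label{prop:sym}
The function $|s|^{\lambda_1+\dots+\lambda_N}\psi^{N,n}_{\lambda;s}$ is symmetric in $\lambda_1,\dots,\lambda_n$. In particular, $\psi^N_\lambda$ and $\psi^{N,n}_{\lambda;I_d}$ are symmetric in $\lambda$.
\end{proposition}

\begin{proof}
We use a matrix version of the geometric Bender--Knuth involution; see~\cite{OSZ14} for $d=1$. Fix $i<n$. The terms of $\Phi$ that contain $x^i_j$ add up to $\tr[A_j(x^i_j)^{-1}]+\tr[x^i_jB_j^{-1}]$, where
\[
A_j:=x^{i+1}_{j+1}+x^{i-1}_j\,,\qquad B_j^{-1}:=(x^{i+1}_j)^{-1}+(x^{i-1}_{j-1})^{-1}\,.
\]
Here absent entries are omitted, and $A_N:=s$ if $i=N$. Let $m_j$ be the geometric mean of $A_j$ and $B_j$, that is, the unique solution in $\pos_d$ of $m_jB_j^{-1}m_j=A_j$. The involution $x^i_j\mapsto m_j(x^i_j)^{-1}m_j$ preserves $\mu$ and exchanges the two traces. Applied to the whole $i$-th row, it preserves $\Phi$ and replaces $p_i$ with $p_i'=p_i^{-1}\prod_j|A_j||B_j|$.

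Since $|A_j||B_{j+1}|=|x^{i+1}_{j+1}||x^{i-1}_j|$, we find $p_ip_i'=p_{i-1}p_{i+1}$ for $i\neq N$, and $p_Np_N'=|s|\,p_{N-1}p_{N+1}$. Set $r_k:=p_k/(|s|\,p_{k-1})$ for $k\leq N$ and $r_k:=p_k/p_{k-1}$ for $k>N$. The involution exchanges $r_i$ and $r_{i+1}$ and fixes the other $r_k$. The function in the statement is the integral of $\e^{-\Phi}\prod_kr_k^{-\lambda_k}$, so it is invariant under the exchange of $\lambda_i$ and $\lambda_{i+1}$.
\end{proof}

\begin{thebibliography}{BCDK25}
\small
\bibitem[Ahn22]{Ahn22} A.~Ahn. Fluctuations of $\beta$-Jacobi product processes. \emph{Probab. Theory Related Fields} 183 (2022).
\bibitem[AIK13]{AIK13} G.~Akemann, J.~R.~Ipsen, M.~Kieburg. Products of rectangular random matrices: singular values and progressive scattering. \emph{Phys. Rev. E} 88 (2013).
\bibitem[ABO23]{ABO23} J.~Arista, E.~Bisi, N.~O'Connell. Matrix Whittaker processes. \emph{Probab. Theory Related Fields} 187 (2023). arXiv:2203.14868.
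\bibitem[Ass19]{Ass19} T.~Assiotis. Ergodic decomposition for inverse Wishart measures on infinite positive-definite matrices. \emph{SIGMA} 15 (2019).
\bibitem[BO25]{BO25} G.~Barraquand, Z.~Ouyang. Stationary inverse-Wishart polymers. arXiv:2511.14375.
\bibitem[BCDK25]{BCDK25} N.~Belousov, L.~Cherepanov, S.~Derkachov, S.~Khoroshkin. Calogero--Sutherland hyperbolic system and Heckman--Opdam $\mathfrak{gl}_n$ hypergeometric function. arXiv:2508.18864.
\bibitem[Bor98]{Bor98} A.~Borodin. Biorthogonal ensembles. \emph{Nuclear Phys. B} 536 (1998).
\bibitem[Bor18]{Bor18} A.~Borodin. Stochastic higher spin six vertex model and Macdonald measures. \emph{J. Math. Phys.} 59 (2018).
\bibitem[BC14]{BC14} A.~Borodin, I.~Corwin. Macdonald processes. \emph{Probab. Theory Related Fields} 158 (2014).
\bibitem[BCR13]{BCR13} A.~Borodin, I.~Corwin, D.~Remenik. Log-gamma polymer free energy fluctuations via a Fredholm determinant identity. \emph{Comm. Math. Phys.} 324 (2013).
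\bibitem[BG15]{BG15} A.~Borodin, V.~Gorin. General $\beta$-Jacobi corners process and the Gaussian free field. \emph{Comm. Pure Appl. Math.} 68 (2015).
\bibitem[BG16]{BG16} A.~Borodin, V.~Gorin. Moments match between the KPZ equation and the Airy point process. \emph{SIGMA} 12 (2016).
\bibitem[CC24]{CC24} M.~Cafasso, T.~Claeys. Biorthogonal measures, polymer partition functions, and random matrices. arXiv:2401.10130.
\bibitem[C\'S06]{CS06} B.~Collins, P.~\'Sniady. Integration with respect to the Haar measure on unitary, orthogonal and symplectic group. \emph{Comm. Math. Phys.} 264 (2006).
\bibitem[COSZ14]{COSZ14} I.~Corwin, N.~O'Connell, T.~Sepp\"al\"ainen, N.~Zygouras. Tropical combinatorics and Whittaker functions. \emph{Duke Math. J.} 163 (2014).
\bibitem[Ede88]{Ede88} A.~Edelman. Eigenvalues and condition numbers of random matrices. \emph{SIAM J. Matrix Anal. Appl.} 9 (1988).
\bibitem[FK94]{FK94} J.~Faraut, A.~Kor\'anyi. \emph{Analysis on Symmetric Cones}. Oxford University Press, 1994.
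\bibitem[GBL21]{GBL21} T.~Gauti\'e, J.-P.~Bouchaud, P.~Le Doussal. Matrix Kesten recursion, inverse-Wishart ensemble and fermions in a Morse potential. \emph{J. Phys. A} 54 (2021).
\bibitem[GLO08]{GLO08} A.~Gerasimov, D.~Lebedev, S.~Oblezin. Baxter operator and Archimedean Hecke algebra. \emph{Comm. Math. Phys.} 284 (2008).
\bibitem[IMS22]{IMS22} T.~Imamura, M.~Mucciconi, T.~Sasamoto. Solvable models in the KPZ class: approach through periodic and free boundary Schur measures. arXiv:2204.08420.
\bibitem[Ken01]{Ken01} R.~Kenyon. Dominos and the Gaussian free field. \emph{Ann. Probab.} 29 (2001).
\bibitem[KK19]{KK19} M.~Kieburg, H.~K\"osters. Products of random matrices from polynomial ensembles. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55 (2019).
\bibitem[KL24]{KL24} A.~Krajenbrink, P.~Le Doussal. Integrable matrix probabilistic diffusions and the matrix stochastic heat equation. arXiv:2410.01764.
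\bibitem[Mac95]{Mac95} I.~G.~Macdonald. \emph{Symmetric Functions and Hall Polynomials}. 2nd ed. Oxford University Press, 1995.
\bibitem[MS17]{MS17} J.~A.~Mingo, R.~Speicher. \emph{Free Probability and Random Matrices}. Springer, 2017.
\bibitem[New86]{New86} C.~M.~Newman. The distribution of Lyapunov exponents: exact results for random matrices. \emph{Comm. Math. Phys.} 103 (1986).
\bibitem[NS21]{NS21} M.~Noumi, A.~Sano. An infinite family of higher-order difference operators that commute with Ruijsenaars operators of type $A$. \emph{Lett. Math. Phys.} 111 (2021). arXiv:2012.03135.
\bibitem[OC21]{OC21} N.~O'Connell. Interacting diffusions on positive definite matrices. \emph{Probab. Theory Related Fields} 180 (2021).
\bibitem[OSZ14]{OSZ14} N.~O'Connell, T.~Sepp\"al\"ainen, N.~Zygouras. Geometric RSK correspondence, Whittaker functions and symmetrized random polymers. \emph{Invent. Math.} 197 (2014).
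\bibitem[OV96]{OV96} G.~Olshanski, A.~Vershik. Ergodic unitarily invariant measures on the space of infinite Hermitian matrices. \emph{Amer. Math. Soc. Transl. Ser. 2} 175 (1996).
\bibitem[Sep12]{Sep12} T.~Sepp\"al\"ainen. Scaling for a one-dimensional directed polymer with boundary conditions. \emph{Ann. Probab.} 40 (2012).
\bibitem[Voi91]{Voi91} D.~Voiculescu. Limit laws for random matrices and free products. \emph{Invent. Math.} 104 (1991).
\end{thebibliography}

\end{document}
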